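# A short proof of the causal ladder theorem for wind Riemannian structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caponio, Javaloyes and Sánchez characterized the causal properties of a spacetime with a space-transverse Killing field by the balls and geodesics of a wind Riemannian structure. We give a short proof of their full theorem from the basic local facts of Lorentzian geometry. A bound on speed replaces the limit curve theorems, and a finite induction on first arrival times replaces the theory of Cauchy horizons.

## 1. The theorem

Let $M$ be a connected manifold of positive dimension. An *SSTK splitting* is $L=\mathbb R\times M$ with the metric
$$g=-\Lambda\,dt^2+\omega\otimes dt+dt\otimes\omega+g_0 .$$
Here $\Lambda,\omega,g_0$ are a smooth function, one-form and Riemannian metric on $M$, and $N^2:=\Lambda+|\omega|_{g_0}^2>0$. The Killing field $\partial_t$ may have any causal character.

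Define the *wind* $W$ by $g_0(W,\cdot)=-\omega$, and put $|v|^2=g_0(v,v)/N^2$. Then
$$g\big((\tau,v),(\tau,v)\big)=N^2\big(|v-\tau W|^2-\tau^2\big).$$
A causal vector is future-pointing when $\tau>0$. Causal curves will be piecewise smooth, future-pointing and parametrized by $t$. They are the graphs $s\mapsto(s,\gamma(s))$ with $|\dot\gamma-W|\le1$. The *Fermat structure* of $L$ is the wind Riemannian structure
$$\Sigma=\{v\in TM:|v-W|=1\}.$$

### Definitions

We use the definitions of [CJS], including its conventions for zero velocities.

For $v\ne0$, the set of $\tau>0$ with $(\tau,v)$ causal is empty or an interval. In the latter case its endpoints are $F(v)\le F_l(v)\le\infty$. Where $|W|=1$, one also sets $F(0)=F_l(0)=1$.

A *wind curve* is a piecewise smooth $\gamma:[a,b]\to M$ with $F(\dot\gamma)\le1\le F_l(\dot\gamma)$. Equivalently, its graph is causal and its velocity does not vanish where $|W|<1$. Its *duration* is $b-a$. For $r>0$:

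- The *c-ball* $\hat B^+(x,r)$ is the set of endpoints of wind curves of duration $r$ starting at $x$.
- The *ball* $B^+(x,r)$ is the set of endpoints of those which also satisfy $\int F(\dot\gamma)<r<\int F_l(\dot\gamma)$.
- The *closed ball* $\bar B^+(x,r)$ is the closure of $B^+(x,r)$.

The backward balls $\hat B^-,B^-,\bar B^-$ use starting points of curves ending at $x$. The structure $\Sigma$ is *w-convex* if all c-balls are closed.

A curve $\gamma$ is a *unit geodesic* if each point of its domain has a relative neighbourhood $[a,b]$ on which $\gamma$ is a wind curve and
$$\gamma(b)\in\hat B^+(\gamma(a),b-a)\setminus B^+(\gamma(a),b-a).$$
The structure is *forward* (*backward*) *complete* if the domain of every inextendible unit geodesic is unbounded above (below).

A spacetime is:

- *stably causal* if it has a time function;
- *causally continuous* if it is distinguishing ($I^+$ and $I^-$ are injective) and reflecting ($I^+(q)\subset I^+(p)\iff I^-(p)\subset I^-(q)$);
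- *causally simple* if it is causal and all $J^\pm(p)$ are closed;
- *globally hyperbolic* if it is causal and all diamonds $J^+(p)\cap J^-(q)$ are compact.

A hypersurface is *Cauchy* if every inextendible timelike curve meets it exactly once.

The main structural theorem of [CJS] is the following.

**Theorem** ([CJS, Theorem 5.9]). *Every SSTK splitting $L$ is stably causal. Moreover:*

**(i)** *$L$ is causally continuous if and only if $y\in\bar B^+(x,r)\iff x\in\bar B^-(y,r)$ for all $x,y\in M$ and $r>0$.*

**(ii)** *$L$ is causally simple if and only if $\Sigma$ is w-convex.*

**(iii)** *The following are equivalent:*

1. *$L$ is globally hyperbolic;*
2. *all the sets $\hat B^+(x,r)\cap\hat B^-(y,r')$ are compact;*
3. *all the sets $\bar B^+(x,r)\cap\bar B^-(y,r')$ are compact.*

**(iv)** *The following are equivalent:*

1. *one, and then every, spacelike slice $S_t=\{t\}\times M$ is Cauchy;*
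2. *all the c-balls $\hat B^\pm(x,r)$ are compact;*
3. *all the balls $B^\pm(x,r)$ are precompact;*
4. *$\Sigma$ is forward and backward complete.*

### Previous proofs

The case $\Lambda>0$ was proved in [CJS11]. The general proof in [CJS] rests on two pieces of global causality theory.

The first is the theory of limit curves. Parts (i)–(iii) use a limit curve lemma adapted to time functions [CJS, Lemma 5.7], together with the existence and convergence theorems [BEE, 3.31, 3.34, 14.2].

The second is the criterion that a closed acausal hypersurface is Cauchy if every inextendible null geodesic meets it [ON, 14.54]. This criterion carries the geodesic part of (iv). Its proof uses Cauchy developments and the null generators of Cauchy horizons.

Caponio and Javaloyes [CJ] extended the theorem to Finslerian cone structures after transferring both tools to that setting. Javaloyes and Sánchez [JS, Theorem 3.23] added one-sided Hopf–Rinow characterizations in terms of an extended conic Finsler metric. I know of no earlier proof of the theorem that avoids the two tools.

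### What is new

The contribution is a proof that uses neither tool. It also needs no nonsmooth causal curves and no implications between levels of the causal ladder. There are two simplifications.

- **A speed bound** identifies closures of futures slice by slice. It also shows that a diamond with precompact slices is precompact. The only limits needed are limits of finitely many points.
- **First arrivals are geodesics.** Hence the set reached from $x$ up to time $r\le R$, as long as it is precompact, lies in the compact set swept out by the geodesics from $x$ up to time $R$. This allows $r$ to be increased by a fixed step, and proves the hard implication in (iv).

Lemmas 1 and 2 reprove what is needed of [CJS, 5.1, 5.5, 5.8]. The formal deductions of (i), (ii) and of 1⇒2⇒3 in (iii) follow [CJS], as does the idea of (d)⇒(a) in Section 4. No result of that paper is assumed. Section 5 gives two by-products.

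## 2. Three lemmas

Write $p\ll q$ for $q\in I^+(p)$ and $p\le q$ for $q\in J^+(p)$. We use three textbook facts.

**(A)** [ON, 10.46, 14.1, 14.3] The sets $I^\pm(p)$ are open. If a causal curve from $p$ to $q$ is not a null pregeodesic, then $p\ll q$. In particular, $p\le q\ll z$ or $p\ll q\le z$ implies $p\ll z$.

**(B)** [ON, 5.7, 14.2] Every point has a convex open neighbourhood $U$. In the spacetime $U$, the relation $\le$ is closed, and no timelike curve joins the ends of a null geodesic segment.

**(C)** [ON, 9.26] Along a geodesic $c$, the quantity $g(\dot c,\partial_t)$ is constant.

Since $q\in\overline{I^+(q)}$, fact (A) gives
$$q\in\overline{I^+(p)}\iff I^+(q)\subset I^+(p),\qquad\text{and}\qquad I^+(p)\subset J^+(p)\subset\overline{I^+(p)}. \tag{1}$$

Translations in $t$ are isometries. Time reversal gives the splitting with wind $-W$ and exchanges forward and backward notions. So every statement below has a time dual, which we use freely.

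**The speed bound.** Let $d$ be the distance on $M$ defined by the Riemannian norm $|v|/(2+|W|^2)$. The metric
$$\rho\big((s,x),(s',y)\big)=\max\{|s-s'|,\ d(x,y)\}$$
induces the topology of $L$. A causal graph has $|\dot\gamma|\le1+|W|\le2+|W|^2$. Therefore
$$p\le q\quad\Longrightarrow\quad\rho(p,q)=t(q)-t(p). \tag{2}$$
This property is familiar from the null distance of Sormani and Vega [SV].

The metric $\rho$ need not be complete. By local compactness, however, the closed $\varepsilon$-neighbourhood of a precompact set is compact for small $\varepsilon$.

**Lemma 1.** *Let $p=(0,x)$ and $r>0$. The slices at time $r$ of $I^+(p)$, $J^+(p)$ and $\overline{I^+(p)}$ are, respectively, $B^+(x,r)$, $\hat B^+(x,r)$ and $\bar B^+(x,r)$. The only point of $\overline{I^+(p)}$ with $t\le0$ is $p$.*

*Proof.* Let $q=(r,y)$.

*Suppose $p\ll q$.* We can join $p$ to $q$ by a timelike graph with $\dot\gamma$ nowhere zero. To see this, replace $\gamma$ by a fine piecewise linear interpolant in finitely many charts. The graph stays timelike, because this is an open condition. If a side of the polygon is constant, then $\partial_t$ is timelike there, and we replace that side by a slow motion out and back.

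Along the resulting curve $F(\dot\gamma)<1<F_l(\dot\gamma)$. Hence $y\in B^+(x,r)\subset\hat B^+(x,r)$.

*Suppose $p\le q$ but $p\not\ll q$.* By (A), every causal graph from $p$ to $q$ is a null pregeodesic. Its projection $\gamma$ has velocity in $\Sigma$, so it is a wind curve, and $y\in\hat B^+(x,r)$.

By (C), the function $E=g((1,\dot\gamma),\partial_t)=\omega(\dot\gamma)-\Lambda$ is everywhere $\le0$ or everywhere $\ge0$. Put $v=\dot\gamma(s)$. Since $(1,v)$ is null,
$$g\big((\tau,v),(\tau,v)\big)=(1-\tau)^2g_0(v,v)+2E\,\tau(\tau-1).$$
For $v\neq0$, this is positive on $0<\tau<1$ if $E\le0$, and on $\tau>1$ if $E\ge0$. So $F(v)=1$ in the first case and $F_l(v)=1$ in the second. For $v=0$, both equalities hold by convention. Thus every wind curve of duration $r$ from $x$ to $y$ has $\int F(\dot\gamma)=r$ or $\int F_l(\dot\gamma)=r$. Hence $y\notin B^+(x,r)$.

*Suppose $p\not\le q$.* Then $y\notin\hat B^+(x,r)$, because wind curves have causal graphs.

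These three cases identify the slices of $I^+(p)$ and $J^+(p)$. In particular, $y\in\bar B^+(x,r)$ implies $q\in\overline{I^+(p)}$.

Conversely, let $q\in\overline{I^+(p)}$. For small $\varepsilon>0$, choose $q'\gg q$ at time $r+\varepsilon$. By (1), there is a timelike curve from $p$ to $q'$. It crosses $S_r$ at a point $q''\in I^+(p)$, and (2) gives
$$\rho(q,q'')\le\rho(q,q')+\rho(q'',q')=2\varepsilon.$$
So $y\in\bar B^+(x,r)$.

The last assertion holds because the equality in (2) extends by continuity to all $q\in\overline{I^+(p)}$. ∎

**Lemma 2.** *A curve in $M$ is a unit geodesic if and only if its graph is a null pregeodesic.*

*Proof.* By Lemma 1, the graph of a unit geodesic is locally a causal curve whose ends are not related by $\ll$. By (A), it is a null pregeodesic.

Conversely, a null pregeodesic projects to a wind curve. Take a segment of it of duration $\varepsilon$ around a point $z$. By (2), every causal curve between the ends of this segment stays within $2\varepsilon$ of $z$. For small $\varepsilon$, all these curves lie in a convex neighbourhood of $z$, so none is timelike, by (B). Now apply Lemma 1. ∎

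In coordinates with $x^0=t$, unit geodesics are therefore the solutions, with initial velocity in $\Sigma$, of the autonomous equation
$$\ddot x^k+\Gamma^k_{\alpha\beta}\dot x^\alpha\dot x^\beta=\big(\Gamma^0_{\alpha\beta}\dot x^\alpha\dot x^\beta\big)\dot x^k,\qquad \dot x^0=1. \tag{3}$$
Their velocities stay in $\Sigma$. Each $v\in\Sigma$ determines a maximal unit geodesic $\gamma_v$, and $\gamma_v(s)$ is continuous in $(v,s)$. Since $\Sigma$ is a sphere bundle, a unit geodesic on $[a,b)$ with $b<\infty$ and precompact image extends past $b$.

**Lemma 3.** *Suppose $p_n\to p$ and $q_n\to q$, and that $p_n$ is joined to $q_n$ by a causal curve in a fixed compact set $C$. Then $p\le q$.*

*Proof.* This is the standard subdivision argument. By Lebesgue's covering lemma, there is $\lambda>0$ such that every $\rho$-ball of radius $\lambda$ centred in $C$ lies in a convex open set.

The durations of the curves are bounded. So we can cut each curve into $k$ pieces of duration less than $\lambda/2$, with $k$ independent of $n$. Along a subsequence, the division points converge to points $p=z_0,\dots,z_k=q$ of $C$. By (2), the ball of radius $\lambda$ about $z_i$ contains $z_{i+1}$ and, for large $n$, the whole corresponding piece. By (B), $z_i\le z_{i+1}$. ∎

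## 3. Proof of (i)–(iii)

The function $t$ is a time function, so $L$ is stably causal and has no closed causal curves. By Lemma 1, $p$ is the unique minimum point of $t$ on $\overline{I^+(p)}$. With the dual statement, this shows that $L$ is distinguishing.

**(i)** By (1), $L$ is reflecting exactly when
$$q\in\overline{I^+(p)}\iff p\in\overline{I^-(q)}\qquad\text{for all }p,q.$$
Translate so that $p=(0,x)$ and $q=(r,y)$, and apply Lemma 1. For $r\le0$, both sides say $p=q$. For $r>0$, they say $y\in\bar B^+(x,r)$ and $x\in\bar B^-(y,r)$, respectively.

**(ii)** By (1), $J^+(0,x)$ is closed exactly when it equals $\overline{I^+(0,x)}$. By Lemma 1, this means $\hat B^+(x,r)=\bar B^+(x,r)$ for all $r>0$. The same two facts give $B^+\subset\hat B^+\subset\bar B^+$. So this equality holds exactly when $\hat B^+(x,r)$ is closed. The argument for the past is dual.

**(iii), 1⇒2.** By Lemma 1, $\hat B^+(x,r)\cap\hat B^-(y,r')$ is the slice at time $0$ of the compact set $J^+(-r,x)\cap J^-(r',y)$.

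**2⇒3.** Let $z\in\bar B^+(x,r)$, and choose $(r',y)\gg(0,z)$. By Lemma 1, $B^-(y,r')$ is an open neighbourhood of $z$. So $z$ lies in the closure of $\hat B^+(x,r)\cap\hat B^-(y,r')$. This set is compact, so it contains $z$. Thus $\bar B^+=\hat B^+$, and dually $\bar B^-=\hat B^-$. This gives 3.

**3⇒1.** Let $D=J^+(p)\cap J^-(q)$. We may assume $t(p)<t(q)$, since otherwise $D$ has at most one point. By Lemma 1 and the hypothesis, $D\cap S_s$ is precompact for each $s\in[t(p),t(q)]$.

Every point of $D$ lies on a causal curve from $p$ to $q$, and that curve meets $D\cap S_s$. By (2), the set $D\cap\{|t-s|<\varepsilon\}$ lies within $\varepsilon$ of $D\cap S_s$. It is therefore precompact for some $\varepsilon=\varepsilon(s)>0$. Finitely many of the intervals $|t-s|<\varepsilon(s)$ cover $[t(p),t(q)]$. So every diamond is precompact.

Now let $z\in\overline{I^+(p)}$. Choose $z'\gg z$ and points $z_n\to z$ in $I^+(p)\cap I^-(z')$. Causal curves from $p$ to $z_n$ lie in the precompact set $J^+(p)\cap J^-(z')$, so $p\le z$ by Lemma 3. Thus $J^+(p)$ is closed, and dually so is $J^-(q)$. Hence $D$ is compact. ∎

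## 4. Proof of (iv)

We treat each time direction separately.

**Proposition.** *The following are equivalent:*

- **(a)** *Every timelike graph $c:[a,b)\to L$ with $b<\infty$ has a limit at $b$.*
- **(b)** *$\Sigma$ is forward complete.*
- **(c)** *All the c-balls $\hat B^+(x,r)$ are compact.*
- **(d)** *All the balls $B^+(x,r)$ are precompact.*

*Proof.* By (2), a causal graph $c$ on $[a,b)$, with $b<\infty$, has a limit at $b$ as soon as $c(s_n)$ converges for one sequence $s_n\uparrow b$.

**(a)⇒(b).** Let $c$ be the graph of a unit geodesic on $[a,b)$, with $b<\infty$, and let $s_n\uparrow b$. We shadow $c$ by a timelike curve in the usual way.

Choose $q_1\ll c(s_1)$. If $q_n\ll c(s_n)$, then $q_n\ll c(s_{n+1})$ by (A). So we can choose $q_{n+1}$ within $1/n$ of $c(s_{n+1})$, with
$$q_n\ll q_{n+1}\ll c(s_{n+1}).$$
The points $q_n$ lie on one timelike graph over $[t(q_1),b)$, so they converge by (a). Hence $c$ has a limit at $b$. The geodesic therefore has precompact image and extends past $b$.

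**(b)⇒(c).** This step is modelled on the classical Hopf–Rinow argument. Fix $p=(0,x)$ and $R>0$, and put
$$Z=\{\gamma_v(s):v\in\Sigma\cap T_xM,\ 0\le s\le R\},\qquad C=[0,R]\times Z,$$
$$J_r=J^+(p)\cap\{t\le r\}.$$
By (b), $Z$ is a continuous image of a compact set. So $C$ is compact.

*Claim. If $0\le r\le R$ and $J_r$ is precompact, then $J_r$ is compact and $J_r\subset C$.*

Causal curves from $p$ to points of $J_r$ stay in $J_r$. By Lemma 3, $J_r$ is closed, hence compact. Given $(s,y)\in J_r$, there is therefore a least $s_0$ with $(s_0,y)\in J_r$. This point is not in $I^+(p)$, because $I^+(p)$ is open. By (A), it equals $p$ or lies on a null geodesic from $p$. By Lemma 2, $y\in Z$. This proves the claim.

Choose an integer $k$ so large that, for $\varepsilon=R/k$, the closed $\varepsilon$-neighbourhood of $C$ is compact. By (2), $J_{r+\varepsilon}$ lies within $\varepsilon$ of $J_r$. So for $0\le r\le R-\varepsilon$,
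$$J_r\subset C\ \Longrightarrow\ J_{r+\varepsilon}\text{ is precompact}\ \Longrightarrow\ J_{r+\varepsilon}\text{ is compact and contained in }C .$$
Start from $J_0=\{p\}$. After $k$ steps, $J_R$ is compact, and so is its slice $\hat B^+(x,R)$.

**(c)⇒(d).** This holds because $B^+\subset\hat B^+$.

**(d)⇒(a).** After a translation, let $c(s)=(s,\gamma(s))$ be timelike on $[0,b)$. Fix $s_0\in(0,b)$. The open set $I^+(c(0))$ contains $(s_0+\delta,\gamma(s_0))$ for all small $\delta>0$. The translate of $c|_{[s_0,b-\delta]}$ by $\delta$ joins this point to $(b,\gamma(b-\delta))$. By Lemma 1,
$$\gamma(b-\delta)\in B^+(\gamma(0),b)\qquad\text{for all small }\delta>0 .$$
This ball is precompact. So $c$ converges along a sequence $s_n\uparrow b$, and hence has a limit at $b$. ∎

We can now finish the proof of (iv). By translation, one slice is Cauchy exactly when all are. This means that every inextendible timelike graph is defined on all of $\mathbb R$.

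That property follows from (a) and its dual. Conversely, a curve violating (a) can be prolonged to the past along the maximal integral curve of the timelike field $\partial_t+W$. The result is an inextendible timelike curve that misses $S_b$. The dual case is the same.

Thus (iv)1 is equivalent to (a) together with its dual. The Proposition and its dual give (iv), and the theorem is proved. ∎

## 5. Two by-products

The step (b)⇒(c) used only the geodesics from $x$, and it showed that first arrivals exist and are geodesics. It therefore gives a one-point Hopf–Rinow theorem for Zermelo navigation under arbitrary wind.

**Corollary 1.** *Suppose all unit geodesics starting at one point $x$ extend to $[0,\infty)$. Then every $\hat B^+(x,r)$ is compact. Every $y\ne x$ that can be reached from $x$ by a wind curve is reached in least time by a unit geodesic.*

The same lemmas show that the condition in (i) is automatic when $\partial_t$ is causal. In [CJS, Theorems 4.5 and 4.9], this is obtained from the continuity of a Finslerian separation, which is proved with two successive limit curves.

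**Corollary 2.** *If $\Lambda\ge0$, then $L$ is causally continuous.*

*Proof.* Let $p=(0,x)$ and $q=(r,y)\in\overline{I^+(p)}$, so that $r\geq 0$. By the proof of (i) and time duality, it suffices to show $p\in\overline{I^-(q)}$. If $x=y$, then $p\le q$ and we are done.

Otherwise, choose $0<\delta<d(x,y)$ such that the closed $d$-ball $Y$ of radius $\delta$ about $y$ is compact. Take timelike curves from $p$ to points $q_n\to q$. For large $n$, let $z_n$ be the last point of the $n$th curve whose projection is at distance $\delta$ from $y$. From $z_n$ onward, the curve lies in $[0,r+1]\times Y$. A subsequence of $z_n$ converges to a point $z\in\overline{I^+(p)}$ outside $\mathbb R\times\{y\}$. By Lemma 3, $z\le q$.

For $\varepsilon>0$, follow a causal curve from $z$ to $q$, and then the vertical causal segment to $(r+\varepsilon,y)$. The projection of this curve is nonconstant but has a constant piece. By uniqueness of solutions, it cannot solve the autonomous equation (3). So $z\ll(r+\varepsilon,y)$ by (A), and $p\ll(r+\varepsilon,y)$ by (1). Translating gives $(-\varepsilon,x)\ll q$. Now let $\varepsilon\to0$. ∎
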